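# The posterior median determines the prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, under Gaussian noise, every nondecreasing function is the posterior median of exactly one generalized prior, up to a scalar factor. The same holds for every other quantile, and no regularity is assumed. We then determine, up to constant factors, how far from Gaussian a prior can be when its posterior median is within $\varepsilon$ of linear on average. The answer is $\exp(-c\sqrt{\log(1/\varepsilon)})$, with $c$ determined by a complex zero of the error function. Finally, we characterize all bounded-risk estimators of a normal mean that are admissible under absolute error loss.

## 1. Introduction

Let $Y=X+W$, where $W$ is standard normal and independent of $X$. Write $\varphi$ and $\Phi$ for the density and distribution function of $W$. A *generalized prior* is a nonzero positive Borel measure $P$ on $\mathbb R$ whose marginal $f=\varphi*P$ is finite everywhere. Its posterior is $\varphi(y-x)P(dx)/f(y)$.

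For $0<\tau<1$, a number $x$ is a $\tau$-quantile of a law if $\Pr(X<x)\le\tau\le\Pr(X\le x)$. The posterior $\tau$-quantile $m_P(y)$ is nondecreasing in $y$ and unique outside a countable set. We identify functions that agree almost everywhere. For $\tau=1/2$, $m_P$ is the Bayes estimator under $L^1$ loss.

### Previous work

The posterior mean is $y+f'(y)/f(y)$ by Tweedie's formula, so it determines the prior. The median has no such formula. The best results I know of are the following.

**Uniqueness.** Barnes, Dytso, Liu and Poor [1] proved that a linear posterior median forces a Gaussian prior; see [2] for linear estimators in several dimensions. In the language of exponential families, the linear case was treated by Letac, Mattner and Piccioni [3] through a Choquet–Deny equation. Piccioni, Kołodziejek and Letac [4] extended this to other quantiles and to the gamma family. These proofs reduce the problem to a convolution equation, which is possible only for special quantile functions.

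**Existence.** Finite-action versions of the question go back to Karlin and Rubin [5]. The identity function clipped to an interval or a half-line is a posterior median [6, 7]. For Poisson observations, Barnes, Dytso and Poor [8] realize increasing sequences that satisfy a summability condition.

**Stability.** Barnes and Dytso [9] bound the Hermite coefficients of a prior whose median is nearly linear. They assume a bounded density, a Gaussian-type decay condition on $m_P(y)-ay$, and a small summable envelope for $m_P^{-1}(x)-x/a$. They leave the relaxation of these assumptions open.

**Admissibility.** For squared error, Brown [10] proved that a bounded-risk estimator is admissible exactly when it is generalized Bayes and $1/f$ has infinite integral over both half-lines. For absolute error, admissible estimators must be monotone [11], and particular location estimators have long been studied [12, 13].

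### New results

**Theorem 1.** *Fix $\tau\in(0,1)$. The map $P\mapsto m_P$ is a bijection from generalized priors, modulo positive scalars, onto the nondecreasing functions $\mathbb R\to\mathbb R$. Moreover, $m_{P_k}\to m_P$ almost everywhere if and only if the posteriors converge weakly for every $y$.*

In particular, two probability priors with the same posterior median are equal. The main theorem of [1] is the case $m(y)=ay$.

**Corollary 2.** *A probability prior is determined by:*

*(a) one posterior quantile function, in any natural exponential family $h(y)e^{xy-\psi(x)}$ with $h>0$ on $\mathbb R$;*

*(b) the coordinatewise posterior median, in the model $Y=X+N(0,\Sigma)$ on $\mathbb R^d$ with $\Sigma$ positive definite.*

For the remaining results take $\tau=1/2$. Fix $a\in(0,1)$, put $\sigma^2=a/(1-a)$, and let $d_K$ denote Kolmogorov distance. Define
$$\xi=\min\{\operatorname{Re}z:\ \operatorname{erf}z=0,\ \operatorname{Re}z>0\}.$$
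Numerically, $\xi=1.4506\ldots$ [14].

**Theorem 3.** *There are constants $c,C>0$, depending only on $a$, such that for all sufficiently small $\varepsilon>0$,*
$$c\,e^{-2\xi\sigma\sqrt{\log(1/\varepsilon)}}\ \le\ \sup_{P:\ \mathbb E|m_P(Y)-aY|\le\varepsilon}d_K\big(P,N(0,\sigma^2)\big)\ \le\ C\,e^{-2\xi\sigma\sqrt{\log(1/\varepsilon)}}.$$
*The supremum is over all probability priors, with $X\sim P$.*

Thus stability holds with no side assumption, and its rate is not a power of $\varepsilon$.

**Theorem 4.** *Let $Y\sim N(\theta,1)$, $\theta\in\mathbb R$. An estimator with bounded risk is admissible under absolute error loss if and only if it agrees almost everywhere with a nondecreasing function whose generalized prior satisfies*
$$\int_{-\infty}^0\frac{dy}{f(y)}=\int_0^\infty\frac{dy}{f(y)}=\infty.$$

**Corollary 5.** *If $m$ is nondecreasing, $m(y)-y$ is bounded, and $|m(y)|\le|y|$ for large $|y|$, then $m$ is admissible under absolute error loss.*

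This covers soft and hard thresholding, both of which are inadmissible under squared error.

The main difficulty is uniqueness in Theorem 1. We show that every prior with quantile function $m$ gives an invariant measure of a Markov kernel built from $m$ alone. These measures may be infinite, so the usual uniqueness theorem does not apply. Instead we compare two solutions using a dual system of equations, and control their behaviour at infinity by cutting the graph of $m$ into rectangles of equal area.

Throughout, $c$ and $C$ denote positive constants that may change, and $A\asymp B$ means $cB\le A\le CB$.

## 2. Proof of Theorem 1

### 2.1. The threshold equations

Put $\nu(dx)=e^{-x^2/2}P(dx)$. Generalized priors correspond to nonzero positive measures for which
$$L_\nu(y)=\int e^{xy}\nu(dx)$$
is finite for every $y$. The posterior is $\nu_y(dx)=e^{xy}\nu(dx)/L_\nu(y)$. Write $\bar\tau=1-\tau$ and $\tau_*=\min(\tau,\bar\tau)$.

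If $\nu$ charges both $(-\infty,s]$ and $(s,\infty)$, then $\nu_y((-\infty,s])$ decreases strictly and continuously from $1$ to $0$ as $y$ increases. Hence, for $y<y'$, every $\tau$-quantile of $\nu_y$ is at most every $\tau$-quantile of $\nu_{y'}$. This gives the monotonicity of $m_P$ and its uniqueness outside a countable set.

Fix a nondecreasing $m$, and let
$$\Gamma=\{(x,y):m(y-)\le x\le m(y+)\}$$
be its completed graph. This is a continuous monotone curve, parametrized by $x+y$.

Call $\nu$ a *solution* if $m(y)$ is a $\tau$-quantile of $\nu_y$ for almost every $y$. By continuity in $y$, it follows that $x$ is a $\tau$-quantile of $\nu_y$ for every $(x,y)\in\Gamma$. Keeping only the mass on one side of $x$ gives
$$L_\nu(y')\ge\tau_*e^{x(y'-y)}L_\nu(y)\qquad\big((x,y)\in\Gamma,\ y'\in\mathbb R\big).\tag{1}$$

Let $\alpha=\inf m$ and $\beta=\sup m$, and let $I$ be the convex hull of the range of $m$. Every solution is carried by $I$. Indeed, mass above $\beta$ would force $m(y)>\beta$ for large $y$, and an atom at $\beta$ forces $m(y)=\beta$ for large $y$. The same applies at $\alpha$. This settles existence and uniqueness for constant $m$, so assume $\alpha<\beta$.

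For $s\in(\alpha,\beta)$, set
$$q(s)=\sup\{y:m(y)\le s\}.$$
This function is finite, nondecreasing and right-continuous, and $(s,q(s))\in\Gamma$. Put $\chi(u)=\tau-\mathbf 1\{u\le0\}$.

A nonzero positive measure $\nu$ on $I$ with $L_\nu<\infty$ is a solution if and only if
$$\int\chi(x-s)e^{xq(s)}\nu(dx)=0\qquad(\alpha<s<\beta).\tag{2}$$
For necessity, let $s'\downarrow s$ in
$$\nu_{q(s')}((-\infty,s])\le\tau\le\nu_{q(s)}((-\infty,s]).$$
Conversely, (2) gives $\nu_y((-\infty,s])\ge\tau$ for $m(y)<s<\beta$, and $\nu_y((-\infty,s])\le\tau$ for $\alpha<s<m(y)$. Let $s\to m(y)$. If $m(y)$ is an endpoint of $I$, the missing inequality is automatic.

Since (2) is linear, **a difference of solutions that is nonzero and positive is again a solution.**

### 2.2. Existence and continuity

A version of the next lemma is proved by induction in [8].

**Lemma 6.** *Given $u_0\le\dots\le u_n$, $v_1\le\dots\le v_n$ and $t\in(0,1)$, there is a probability vector $(w_i)$ such that*
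$$(1-t)\sum_{i<j}w_ie^{u_iv_j}=t\sum_{i\ge j}w_ie^{u_iv_j}\qquad(1\le j\le n).\tag{3}$$

*Proof.* Choose $c_j$ with $c_{j+1}-c_j=u_j(v_{j+1}-v_j)$. For fixed $i$, the sequence $j\mapsto e^{u_iv_j-c_j}$ is unimodal and is maximal at each $j\in\{i,i+1\}\cap[1,n]$. Divide it by its maximum to obtain $k_{ij}$.

Define a Markov chain on $\{0,\dots,n\}$ by
$$\Pr_i(\text{next}\ge j)=(1-t)k_{ij}\quad(j>i),\qquad \Pr_i(\text{next}<j)=tk_{ij}\quad(j\le i),$$
assigning any remaining probability to staying at $i$. Under a stationary distribution $(\pi_i)$, the two flows across each cut are equal:
$$(1-t)\sum_{i<j}\pi_ik_{ij}=t\sum_{i\ge j}\pi_ik_{ij}.$$
Absorbing the row normalizations into $\pi_i$ gives (3). ∎

By (2) and Lemma 6 with $t=\tau$, every nondecreasing step function with finitely many values has a solution.

Now let nondecreasing functions $m_k$ converge almost everywhere to $m$, and let $\nu_k$ be solutions for $m_k$ with total mass one. By (1),
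$$L_{\nu_k}(y)\le\tau_*^{-1}e^{ym_k(y)},$$
which is bounded in $k$ for each $y$. Hence $(\nu_k)$ is tight, and each function $e^{xy}$ is uniformly integrable.

Along any weakly convergent subsequence, all posteriors therefore converge weakly. Limits of quantiles are quantiles, so the limit is a solution for $m$. Approximating $m$ by step functions proves existence.

Once uniqueness is proved, this also shows that convergence of quantile functions implies convergence of posteriors. The converse holds because weak convergence implies convergence of quantiles wherever the limiting quantile is unique.

### 2.3. Comparing Laplace transforms

**Lemma 7.** *For any two solutions $\nu,\nu'$ and any $s,s'\in(\alpha,\beta)$,*
$$\frac{L_{\nu'}(q(s'))}{L_\nu(q(s'))}\ \ge\ \tau\bar\tau\,\frac{L_{\nu'}(q(s))}{L_\nu(q(s))}.$$

*Proof.* By exchanging $\nu$ and $\nu'$, we may assume $s<s'$. Take a partition $s=s_0<\dots<s_n=s'$ of mesh $h$, and put $y_i=q(s_i)$. Apply Lemma 6 with the two variables exchanged: $u_i=y_i$, $v_j=s_j$ and $t=\bar\tau$. Define
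$$H(x)=\sum_iw_i\chi(x-s_i)e^{xy_i}.$$
Then $\int H\,d\nu=0$ by (2), and $H(s_j)=0$ for $j\ge1$ by (3). The derivative of $H$ on each $(s_{j-1},s_j]$ is bounded independently of the partition. So $H=O(h)$ on $(s,s']$.

The first and last equations in (3) read
$$w_0=\bar\tau\sum_iw_ie^{s_1(y_i-y_0)},\qquad w_n=\tau\sum_iw_ie^{s_n(y_i-y_n)}.$$
In particular, $w_0$ and $w_n$ stay bounded away from zero as $h\to0$. Since $y_0\le y_i\le y_n$, these equations also give
$$\bar\tau w_0\le-H(x)e^{-xy_0}\le w_0\quad(x\le s),\qquad \tau w_n\le H(x)e^{-xy_n}\le w_n\quad(x>s').$$

By (2), $\int_{x\le s}e^{xy_0}d\nu=\tau L_\nu(y_0)$ and $\int_{x>s'}e^{xy_n}d\nu=\bar\tau L_\nu(y_n)$. Thus $\int H\,d\nu=0$ yields
$$\tau-O(h)\le\frac{w_nL_\nu(y_n)}{w_0L_\nu(y_0)}\le\frac1{\bar\tau}+O(h).$$
The same bounds hold for $\nu'$, with the same weights. Divide and let $h\to0$. ∎

### 2.4. A Markov kernel

Let $M(y)=\int_0^ym$. For $x\in I$, put
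$$M^*(x)=\max_y\,(xy-M(y)),\qquad K(x,y)=e^{xy-M(y)-M^*(x)}.$$
Then $K=1$ on $\Gamma$, and $\partial_yK=(x-m(y))K$ almost everywhere. The function $M^*$ is bounded on compact subintervals of $I$.

Let $\ell(u)=u\chi(u)\ge0$. Integrating $\partial_yK$ on each side of the maximum gives
$$N(x):=\int\ell(x-m(y))K(x,y)\,dy=\tau\mathbf 1\{x>\alpha\}+\bar\tau\mathbf 1\{x<\beta\}\in[\tau_*,1].$$
Hence
$$\Pi(x,y)=\ell(x-m(y))K(x,y)/N(x)$$
is a probability density in $y$. For a solution $\nu$, define $\tilde\nu=Ne^{M^*}\nu$ and
$$\rho_\nu(y)=\int\Pi(x,y)\tilde\nu(dx)=e^{-M(y)}\int\ell(x-m(y))e^{xy}\nu(dx).$$
Because $\nu$ is not a point mass, $\rho_\nu$ is bounded above and away from zero on compact intervals.

**Lemma 8.** *The image of $\rho_\nu(y)\,dy$ under $m$ is $\tilde\nu$. Consequently,*
$$\rho_\nu(y)=\int\Pi(m(v),y)\rho_\nu(v)\,dv.\tag{4}$$

For linear $m$, this is the convolution equation used in [3, 4].

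*Proof.* Let $Q(dx,dy)=\tilde\nu(dx)\Pi(x,y)\,dy$. For $s\in(\alpha,\beta)$, integration in $y$ gives
$$Q\{x\le s<m(y)\}=\bar\tau e^{-M(q(s))}\int_{x\le s}e^{xq(s)}d\nu,$$
$$Q\{m(y)\le s<x\}=\tau e^{-M(q(s))}\int_{x>s}e^{xq(s)}d\nu.$$
These are finite, and they are equal by (2).

So $\mathbf 1_E(x)-\mathbf 1_E(m(y))$ is $Q$-integrable with integral zero when $E=(-\infty,s]$. The same follows for $E=(s,\infty)$ and $E=(s,s']$. Thus $Q\{x\in E\}=Q\{m(y)\in E\}$ for these sets.

Since $\tilde\nu$ is finite on compact subintervals of $I$, the two measures agree on $(\alpha,\beta)$. By subtraction, they also agree at any endpoint that belongs to $I$. ∎

### 2.5. Behaviour at infinity

**Lemma 9.** *Let $\nu,\nu'$ be solutions. At least one of the following holds.*

*(A) $\int_0^\infty\rho_\nu<\infty$.*

*(B) There is $c_1>0$, and there are arbitrarily large $b$, such that*
$$\int_b^\infty\Pi(m(v),y)\rho_{\nu'}(v)\,dv\ \ge\ c_1\int_b^\infty\Pi(m(v),y)\rho_\nu(v)\,dv\quad\text{for all }y<b.\tag{5}$$

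*Proof.* If $m$ attains $\beta$, then (A) follows from Lemma 8, since $\tilde\nu(\{\beta\})<\infty$. Assume it does not. Choose $\kappa>0$ small and then $A\ge2$ large, depending only on $\tau$, so that
$$\gamma:=e^{4\kappa}(1-\tau_*+\tau_*e^{-\kappa A})<1.$$

Starting from any point of $\Gamma$, choose successive points $(x_n,y_n)\in\Gamma$ with
$$d_n:=x_{n+1}-x_n>0,\qquad y_{n+1}-y_n=\kappa/d_n.$$
This is possible because $(x-x_n)(y-y_n)$ increases continuously from $0$ to $\infty$ along the remaining curve. Each step increases $x_n+y_n$ by at least $2\sqrt\kappa$. Since $m$ is finite, $y_n\to\infty$, and therefore $\sum1/d_n=\infty$.

Call $n$ *good* if $d_{n-1}\le Ad_n$ and $d_{n+1}\le Ad_n$.

**Case 1: only finitely many indices are good.** If $d_{n+1}>Ad_n$ for some large $n$, this inequality propagates to all later indices. That contradicts $\sum1/d_n=\infty$. Hence $d_{n+1}<d_n/A$ for all large $n$. It follows that $\beta<\infty$ and $d_n\le\beta-x_n\le2d_n$ for large $n$.

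Consider
$$T(y)=e^{-M(y)}L_\nu(y)=e^{\beta y-M(y)}\int e^{(x-\beta)y}\nu(dx).$$
From $y_n$ to $y_{n+2}$, the factor $e^{\beta y-M(y)}$ is multiplied by at most $e^{4\kappa}$. In the integral, the region $x\le x_n$ carries a fraction at least $\tau_*$ at $y_n$. Its contribution is multiplied by at most $e^{-\kappa d_n/d_{n+1}}\le e^{-\kappa A}$, and the remaining contribution does not increase. Thus $T(y_{n+2})\le\gamma T(y_n)$ for large $n$.

For $x\in[x_n,x_{n+1}]$ we have $K(x,y_n)\ge e^{-\kappa}$. Therefore
$$\tilde\nu([x_n,x_{n+1}])\le e^\kappa T(y_n).$$
These bounds are summable, and Lemma 8 gives (A).

**Case 2: infinitely many indices are good.** We prove (5) with $b=y_n$ for each good $n$.

Change variables to $(x-x_n)/d_n$ and $d_n(y-y_n)$, replacing each solution $\nu$ by the image of $e^{xy_n}\nu$. This preserves solutions and the ratio $L_{\nu'}/L_\nu$. It multiplies $\Pi$ and $\rho_\nu$ by constants independent of $\nu$. So we may assume
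$$(x_n,y_n)=(0,0),\qquad(x_{n+1},y_{n+1})=(1,\kappa).$$
Until the last paragraph of the proof, all constants depend only on $\tau$.

Put $\eta=\kappa/(2A)$ and $B=[0,\kappa+\eta]$. Since $n$ is good, every $v\in[-2\eta,\kappa+2\eta]$ has a point $(x,v)\in\Gamma$ with $|x|\le1+A$. By (1), $L_\nu(v)\asymp L_\nu(0)$ on this interval. Consequently,
$$\int e^{\eta|x|}\,d\nu_v\le C\qquad(v\in B).$$

Hence, for a constant $R$, both $\nu_0([-R,0])$ and $\nu_\kappa([1,R])$ are at least $\tau_*/2$. Both intervals therefore have $\nu$-mass at least $cL_\nu(0)$. For each $v$, one of them is at distance at least $1/2$ from $m(v)$. Together with the moment bound, this proves
$$\rho_\nu(v)\asymp L_\nu(0)\qquad(v\in B).$$

Fix $y<0$. Put $s=m(y)\le0$ and $u=m(\kappa+\eta)\in[1,1+A]$. For $x\ge1$ we have $x-s\le x(1-s)$. So Lemma 8 gives
$$\int_{\kappa+\eta}^\infty\Pi(m(v),y)\rho_\nu(v)\,dv\le e^{-M(y)}\int_{x\ge u}(x-s)e^{xy}d\nu\le C(1-s)e^{uy-M(y)}L_\nu(0).$$
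For $\kappa<v<\kappa+\eta$, we have $1\le m(v)\le u$ and $M^*(m(v))\le C$. Hence
$$\Pi(m(v),y)\ge c(1-s)e^{uy-M(y)}.$$
The last three displays show that, for every solution,
$$\int_0^\infty\Pi(m(v),y)\rho_\nu(v)\,dv\ \asymp\ L_\nu(0)\int_B\Pi(m(v),y)\,dv.$$

Finally, $q(1/2)\in[0,\kappa]$, so $L_{\nu'}(0)/L_\nu(0)$ is comparable to the same ratio at $q(1/2)$. By Lemma 7, that ratio is bounded below independently of $n$. This proves (5). ∎

The reflection $(x,y)\mapsto(-x,-y)$, which exchanges $\tau$ and $\bar\tau$, gives the corresponding statement at $-\infty$.

### 2.6. Uniqueness

We first show that any two solutions satisfy $\nu'\ge c_0\nu$ for some $c_0>0$.

Choose a compact interval $B_0$ on whose interior $m$ is nonconstant. Then $\int_{B_0}\Pi(x,y)\,dy>0$ for every $x\in I$. Choose $c_0>0$ smaller than any constants supplied by (B) at the two ends, and small enough that
$$g:=c_0\rho_\nu-\rho_{\nu'}\le0\quad\text{on }B_0.$$

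Let $D\supset B_0$ be an open interval chosen as follows. At an end where (A) holds, $D$ is unbounded. Otherwise, it ends at one of the points supplied by (B). In all cases $\int_Dg^+<\infty$. By (4) and (5),
$$g^+(y)\le\int_D\Pi(m(v),y)g^+(v)\,dv\qquad(y\in D).$$
Integrate over $D\setminus B_0$. Since $g^+$ vanishes on $B_0$,
$$\int_Dg^+\le\int_Dg^+(v)\Big(1-\int_{B_0}\Pi(m(v),y)\,dy\Big)dv.$$
Thus $g^+=0$ almost everywhere on $D$. Such intervals exhaust $\mathbb R$, so Lemma 8 gives $\nu'\ge c_0\nu$.

Now let $t$ be the largest number with $\nu'\ge t\nu$. If $\nu'-t\nu$ were nonzero, it would be a solution. It would then dominate a positive multiple of $\nu$, contradicting the choice of $t$. Hence $\nu'=t\nu$, and Theorem 1 is proved. ∎

**Proof of Corollary 2.** For (a), take $\nu=e^{-\psi}P$. Its Laplace transform is finite almost everywhere, hence everywhere by convexity. The uniqueness just proved applies.

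For (b), the posteriors are the tilts of $\nu=e^{-x^\top\Sigma^{-1}x/2}P$ by $v=\Sigma^{-1}y$. Fix all coordinates of $v$ except $v_i$. The posterior laws of $X_i$ are then the exponential tilts of a single measure on $\mathbb R$. Their medians determine them, and hence determine their means $\partial_i\log L_\nu(v)$. So $L_\nu$, and therefore $\nu$, is determined up to a scalar. ∎

## 3. Two tools for the median

From now on $\tau=1/2$. Let $\mu$ be a generalized prior, with marginal $Z=\varphi*\mu$ and posterior median $n(t)$. Under $\mathbb E_t$, the variable $U$ has the posterior law at $t$. Inequality (1) gives
$$Z(t+h)\ge\tfrac12Z(t)e^{h(n(t)-t)-h^2/2},\qquad \mathbb E_te^{h(U-t)}\le2e^{h(n(t+h)-t)}.\tag{6}$$

Following [1], define
$$J(t)=\int\operatorname{sign}(u-t)\varphi(u-t)\,\mu(du),\qquad G(t)=\int\Phi(-|u-t|)\,\mu(du).$$
Then $G$ is locally absolutely continuous and $G'=J$ almost everywhere. The ratio $\Phi(-x)/\varphi(x)$ is positive, decreasing and less than $2$ on $[0,\infty)$. Therefore $G\le2Z$ always. By (6),
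$$G(t)\asymp Z(t)\quad\text{when }n(t\pm1)-t\text{ are bounded},\tag{7}$$
with constants depending only on that bound.

**Lemma 10.** *If $0<\delta\le1/4$ and $|n(v)-v|\le\delta$ on $[t-2,t+2]$, then $|J(t)|\le C\delta Z(t)$.*

*Proof.* We have $\Pr_{t-2\delta}(U<t)\ge1/2$ and $\Pr_{t+2\delta}(U>t)\ge1/2$. The derivative in $v$ of $\Pr_v(U\in E)$ is $\operatorname{Cov}_v(\mathbf 1_E(U),U)$, which is bounded for $|v-t|\le1$ by (6). So both events have probability at least $1/2-C\delta$ at $t$. ∎

Put $\lambda=\sqrt2\,\xi$ and $S=\{\zeta:\operatorname{erf}(\zeta/\sqrt2)=0,\ \operatorname{Re}\zeta=\lambda\}$.

**Lemma 11.** *The set $S$ is finite and nonempty. There exist $\lambda'>\lambda$, nonzero constants $c_\zeta$, and a function*
$$r(u)=\sum_{\zeta\in S}c_\zeta e^{-\zeta|u|}+O(e^{-\lambda'|u|})$$
*with the following property. Suppose $\sup_t\mu([t,t+1])<\infty$ and $J$ is integrable. Let $F(v)-F(u)=\mu((u,v])$ and $j=-\sqrt{\pi/2}\,J$. Then, almost everywhere,*
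$$F=V+j+r*j,\qquad\text{where }V''=-j\text{ as distributions}.\tag{8}$$

*Proof.* Let $p(u)=\frac12|u|e^{-u^2/2}$, a probability density. Integration by parts gives $j=F-p*F$ almost everywhere. Direct calculation gives
$$\Psi(z):=\int e^{zu}p(u)\,du=1+\sqrt{\pi/2}\;ze^{z^2/2}\operatorname{erf}(z/\sqrt2).$$

Two integrations by parts show that $\Psi(z)=O(|z|^{-2})$ in every vertical strip. So $1-\Psi$ has finitely many zeros in each strip. Its only zero on the imaginary axis is $0$, since $p$ is a density, and there $1-\Psi(z)=-z^2+O(z^4)$. Other zeros exist [14], and they are simple because $\operatorname{erf}'$ never vanishes. Thus $\xi$ is well defined and $S$ is finite and nonempty.

Choose $\lambda'>\lambda$ so that no zero has real part in $(\lambda,\lambda']$. The even function
$$\frac1{1-\Psi(z)}-1+\frac1{z^2}$$
is holomorphic at $0$ and is $O(|z|^{-2})$ at infinity in vertical strips. Let $r$ have this function, evaluated at $z=i\omega$, as its Fourier transform. Shifting the inversion contour to $\operatorname{Re}z=\pm\lambda'$ gives the stated expansion, with $c_\zeta=1/\Psi'(\zeta)$.

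Finally, $F$ is a tempered distribution and $(1-\hat p)\hat F=\hat j$. Multiply by $\omega^2/(1-\hat p)$, which is smooth with polynomially bounded derivatives. The result is $\omega^2(\hat F-\hat j-\hat r\hat j)=\hat j$, which is (8). ∎

## 4. Proof of Theorem 3

Constants in this section depend only on $a$. Use the coordinates $u=x/\sqrt a$ and $t=\sqrt a\,y$. Write the prior law of $U=X/\sqrt a$ as
$$w(u)\mu(du),\qquad w(u)=e^{-(1-a)u^2/2}.$$
Its posterior is proportional to $\varphi(u-t)\mu(du)$, so Section 3 applies. The variable $\sqrt a\,Y$ has density $a^{-1/2}e^{-t^2/(2\sigma^2)}Z(t)$, and
$$\mathbb E|m_P(Y)-aY|=\int|n(t)-t|\,e^{-t^2/(2\sigma^2)}Z(t)\,dt.\tag{9}$$
The prior $N(0,\sigma^2)$ corresponds to a multiple of Lebesgue measure.

### Upper bound

Suppose (9) is at most $\varepsilon$, and define $R$ by $\varepsilon=e^{-(R+5)^2/(2\sigma^2)}$. Since
$$\lambda R=2\xi\sigma\sqrt{\log(1/\varepsilon)}-5\lambda,$$
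it suffices to prove $d_K=O(e^{-\lambda R})$.

**Step 1: tails.** Optimality of the median gives $\mathbb E[|m_P(Y)-X|\mid Y]\le\mathbb E[|W|\mid Y]$. Also,
$$(1-a)|Y|\le|m_P(Y)-aY|+|m_P(Y)-X|+|W|.$$
Integrate over $\{|Y|>L\}$, and split according to whether $|W|>(1-a)L/4$. This gives
$$\Pr(|Y|>L)\le C(\varepsilon+e^{-cL^2})/L.\tag{10}$$
In particular, $P$ gives mass at least $1/2$ to a fixed compact interval. Hence $Z\asymp1$ on $[-5,5]$.

**Step 2: control on $[-R,R]$.** By monotonicity, $|n(v)-v|\ge\delta$ with $\delta\le1$ implies $\int_{v-1}^{v+1}|n(t)-t|\,dt\ge\delta^2/2$. Fix a constant $c_0>0$. If $|t|\le R$ and $Z\ge c_0$ on $[t-4,t+4]$, then (9) gives, for large $R$,
$$\sup_{|v-t|\le3}|n(v)-v|\le\delta(t):=\sqrt{2/c_0}\,\exp\Big(-\frac{R(R+1-|t|)}{4\sigma^2}\Big).\tag{11}$$
Both $\sup_{[-R,R]}\delta$ and $\int_{-R}^R\delta$ tend to zero as $R\to\infty$. At $t=0$, Step 1 and (7) give $|n(0)|\le1$ and $G(0)\asymp1$.

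Proceed by induction over integers $0\le k\le R$. Suppose $|n(k)-k|\le1$ and $|\log(G(k)/G(0))|\le1$. Then $Z(k)\ge G(k)/2\ge c$. By (6), $Z\ge c_0$ on $[k-5,k+5]$, with $c_0$ independent of $k$ and $R$.

So (11), Lemma 10 and (7) give $|G'|\le C\delta G$ on $[k,k+1]\cap[0,R]$. The total change of $\log G$ from $0$ is at most $C\int_0^R\delta<1$, so the induction continues. The negative half-line is treated in the same way. For large $R$ we obtain
$$Z(t)\le C,\qquad|J(t)|\le Ce^{-(\lambda+1)(R-|t|)}\qquad(|t|\le R).$$

**Step 3: inversion.** Let $F_R$ and $J_R$ belong to the restriction of $\mu$ to $[-R,R]$. If $b$ lies between $u$ and $t$, then
$$\varphi(u-t)\le\varphi(u-b)e^{-(t-b)^2/2}.$$
Using $b=\pm R$ and Step 2, we get, for all real $t$,
$$|J_R(t)|\le C\big(e^{-(\lambda+1)|t-R|}+e^{-(\lambda+1)|t+R|}\big).$$

Apply (8) to the restricted measure. Both $j$ and $r*j$ are $O(e^{\lambda(|u|-R)})$. Integrating twice from $0$ gives the same bound for $V$, up to an affine function. Thus
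$$F_R(u)=b_0+b_1u+O(e^{\lambda(|u|-R)}),$$
and by right-continuity this holds for every $u$.

Integration by parts against $w$ gives, uniformly in $v$,
$$\Pr(U\le v,\ |U|\le R)=b_1\int_{-\infty}^vw+O(e^{-\lambda R}).$$
By (10), $\Pr(|U|>R)\le2\Pr(|Y|>\sqrt aR)=O(e^{-\lambda R})$. Taking $v=\infty$ determines $b_1$ to this accuracy and proves the upper bound.

### Lower bound

By Theorem 1, there is a generalized prior $\mu_0$ with posterior median $\min(t,0)$. It is carried by $(-\infty,0]$. Denote its associated functions by $Z_0,J_0,G_0,F_0$.

By (2), $J_0=0$ almost everywhere on $t<0$. On $t>0$ we have $J_0=-Z_0$. Thus $G_0$ is constant on $(-\infty,0]$ and decreasing afterwards. It follows that $\mu_0([t,t+1])\le C$ and $Z_0(t)\le C$ for all $t$, and that $Z_0\ge c$ on $(-\infty,0]$.

On $[0,\infty)$, the function $Z_0$ is decreasing and at most $Z_0(0)e^{-t^2/2}$. For $\operatorname{Re}\zeta>0$,
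$$\zeta\int_0^\infty e^{-\zeta t}Z_0(t)\,dt=Z_0(0)+\int_0^\infty e^{-\zeta t}Z_0'(t)\,dt\ne0,$$
because the last integral has modulus strictly less than $\int_0^\infty|Z_0'|=Z_0(0)$. Lemma 11 therefore gives
$$F_0(u)=b_0+b_1u+\sum_{\zeta\in S}A_\zeta e^{\zeta u}+O(e^{\lambda'u})\qquad(u<0),\tag{12}$$
with every $A_\zeta\ne0$.

Translate $\mu_0$ to the right by $R$, multiply by $w$, and normalize. The normalizing constant is $\asymp1$ by the bounds on $Z_0$. The resulting probability prior $P_R$ has $n(t)=\min(t,R)$, so (9) is at most $Ce^{-R^2/(2\sigma^2)}$.

Let $d=d_K(P_R,N(0,\sigma^2))$. Integration by parts against $1/w$ shows that $F_0(u-R)$ is uniformly within $Cd$ of an affine function on $[0,1]$. But the finitely many functions $1$, $u$ and $e^{\zeta u}$, $\zeta\in S$, are linearly independent. By (12) and equivalence of norms in finite dimensions, that distance is at least $ce^{-\lambda R}-Ce^{-\lambda'R}$.

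Hence $d\ge ce^{-\lambda R}$ for large $R$. Choosing $R=\sigma\sqrt{2\log(C/\varepsilon)}$ completes the proof. ∎

## 5. Proof of Theorem 4

By the complete class theorem for strict monotone likelihood ratio families [11], every admissible estimator in this problem agrees almost everywhere with a nondecreasing function $m$. The risk of such an $m$ at $\theta$ is at least $|m(\theta)-\theta|/2$. So we may assume
$$|m(y)-y|\le B,\qquad\text{and hence}\qquad|q(s)-s|\le B.$$

Let $P$ be the generalized prior of $m$, and let $f=\varphi*P$. Constants may now depend on $P$. By (6),
$$\mathbb E_ye^{h(X-y)}\le2e^{h^2+B|h|},\qquad|f'(y)/f(y)|=|\mathbb E_y(X-y)|\le C.\tag{13}$$
Apply this tail bound and the median property at $y\pm(B+1)$. For a sufficiently large constant $R$, we obtain
$$P([y-R,y-1])\asymp P([y+1,y+R])\asymp f(y),\qquad P([y,y+1])\le Cf(y).\tag{14}$$

Write $\varsigma(x,s)=1$ for $x>s$ and $\varsigma(x,s)=-1$ for $x\le s$.

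### 5.1. Sufficiency

We use Blyth's method [12]. Suppose both integrals diverge, and put
$$h(x)=h_k(x)=\Big(1-\frac1k\Big|\int_0^x\frac{dy}{f(y)}\Big|\Big)^+.$$
Then $h$ has compact support, $h_k\to1$ pointwise, and $\int fh'^2=2/k$. For a large constant $H$, define
$$b(y)^2=\int h'(z)^2e^{-H|z-y|}\,dz.$$
By (13) and Cauchy–Schwarz,
$$\int fb^2\le C/k,\qquad|h(x)-h(y)|\le Ce^{H|x-y|}b(y).\tag{15}$$

Let $\Delta_k$ be the excess Bayes risk of $m$ under the finite prior $h^2P$. Put $D(s,y)=\mathbb E_y[\varsigma(X,s)h(X)^2]$. Use the identity
$$|d-x|=\int|\mathbf 1\{d>s\}-\mathbf 1\{x>s\}|\,ds$$
and minimize the posterior expectation separately for each $s$. This gives
$$\Delta_k\le\iint f(y)\,|D(s,y)|\,\mathbf 1\{(y-q(s))D(s,y)<0\}\,ds\,dy.\tag{16}$$

The function $y\mapsto\mathbb E_y\varsigma(X,s)$ is increasing and vanishes at $q(s)$. Its derivative is $2\operatorname{Cov}_y(\mathbf 1\{X>s\},X)$, which is at least $c$ for $|y-q(s)|\le1$ by (14). So its absolute value is at least $c\min(1,|y-q(s)|)$.

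In the region $|y-q(s)|\le1$, (13) and (15) give
$$D(s,y)=h(s)^2\,\mathbb E_y\varsigma(X,s)+O\big(h(s)b(s)+b(s)^2\big).$$
For fixed $s$, this region contributes to (16) at most
$$Cf(s)\int_{-1}^1\big(Ch(s)b(s)+Cb(s)^2-ch(s)^2|v|\big)^+dv\le Cf(s)b(s)^2.$$

In the region $|y-q(s)|>1$, use the same expansion about $h(y)$. The integrand in (16) vanishes there unless $h(y)\le Cb(y)$. For such $y$, its integral over all $s$ is at most
$$f(y)\,\mathbb E_y\big[h(X)^2|X-m(y)|\big]\le Cf(y)b(y)^2.$$
Hence $\Delta_k\le C/k$.

Suppose $\delta$ has risk no larger than that of $m$ at every $\theta$. Its excess Bayes risk under $h_k^2P$ is then at most $\Delta_k$. Apply Fatou's lemma to the nonnegative conditional excess risks. Since $h_k\to1$, it follows that $\delta(y)$ is a posterior median under $P$ for almost every $y$. So $\delta=m$ almost everywhere, and $m$ is admissible.

### 5.2. Necessity

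We apply Theorem 1 a second time, now to the inverse function $q$. Let $P^*$ have posterior median $q$, and define
$$\psi(s)=e^{(q(s)-s)^2/2}\int|x-q(s)|\varphi(s-x)\,P^*(dx).$$
Estimates (13) and (14) hold for $P^*$. They give $\psi\asymp\varphi*P^*$ and $\psi(s)\le Ce^{C|s-t|}\psi(t)$.

We claim that
$$\int\operatorname{sign}(s-\theta)\,\varphi(q(s)-\theta)\,\psi(s)\,ds=0\qquad\text{for every }\theta.\tag{17}$$
Form $K$ and $\rho$ as in Section 2.4, with $q$ in place of $m$. Expanding the exponentials shows that the integral in (17) is a positive function of $\theta$ times
$$\int\operatorname{sign}(s-\theta)K(q(s),\theta)\rho(s)\,ds.$$
This last function is locally absolutely continuous. Its derivative is
$$-2\rho(\theta)+\int|q(s)-q(\theta)|K(q(s),\theta)\rho(s)\,ds,$$
which is zero by (4). The function vanishes at $\theta=\sup\{s:q(s)\le0\}$ by Lemma 8 and (2). This proves (17).

Next we show that $\psi\asymp1/f$. Let
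$$\Lambda(dx,ds)=\varphi(q(s)-x)\psi(s)\,P(dx)\,ds.$$
By (2) and (17), $\varsigma$ has $\Lambda$-integral zero over every strip in which $s$, or $x$, ranges over a bounded interval. Hence
$$\int\varsigma(x,s)\big(\mathbf 1\{x>u\}-\mathbf 1\{s>u\}\big)\,d\Lambda=\Lambda\{s\le u<x\}+\Lambda\{x\le u<s\}$$
does not depend on $u$.

On the two sets on the right, $\varphi(q(s)-x)\le Ce^{-(s-u)^2/4-(x-u)^2/4}$. So this quantity is at most $Cf(u)\psi(u)$. By (14), it is also at least $cf(u)\psi(u)$. Therefore $\psi\asymp1/f$.

Now suppose $\int_0^\infty dy/f<\infty$; the other case follows by reflection. Put
$$V(s)=\int_s^\infty\frac{dy}{f(y)},\qquad g=\frac{\psi}{V}\asymp\frac1{fV}.$$
By (13), $fV\ge c$. Thus $g$ is bounded, $\log V$ is Lipschitz, and $g(s)\le Ce^{C|s-\theta|}g(\theta)$. Since $(1/V)'=1/(fV^2)>0$, equation (17) gives
$$\int\operatorname{sign}(s-\theta)\varphi(q(s)-\theta)g(s)\,ds=\int\varphi(q(s)-\theta)\psi(s)\Big|\frac1{V(s)}-\frac1{V(\theta)}\Big|\,ds\ge cg(\theta)^2.\tag{18}$$

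For $0\le\eta\le1$, set $q_\eta=q+\eta g$ and
$$\delta_\eta(y)=\int\big(\mathbf 1\{y>q_\eta(s)\}-\mathbf 1\{s<0\}\big)\,ds.$$
By the triangle inequality, the risk of $\delta_\eta$ at $\theta$ is at most
$$\mathcal R_\eta(\theta)=\int_{s<\theta}\Phi(q_\eta(s)-\theta)\,ds+\int_{s>\theta}\Phi(\theta-q_\eta(s))\,ds.$$
Moreover, $\mathcal R_0$ is exactly the risk of $m$. Taylor's formula and (18) give
$$\mathcal R_\eta(\theta)-\mathcal R_0(\theta)\le-c\eta g(\theta)^2+C\eta^2\int e^{-(s-\theta)^2/4}g(s)^2\,ds\le(-c\eta+C\eta^2)g(\theta)^2.$$
For small $\eta>0$ this is negative for every $\theta$, so $m$ is inadmissible. ∎

**Proof of Corollary 5.** The risk of $m$ is bounded. Apply Section 3 with $\mu=P$. For large positive $y$ we have $m(y)\le y$, so $G'=J\le0$ almost everywhere there. Likewise $G'\ge0$ for large negative $y$. Hence $G$ is bounded, and so is $f$ by (7). Both integrals in Theorem 4 therefore diverge. ∎
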